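# Recomputation and Replication in BSP Communication Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Scquizzato and Silvestri proved BSP communication lower bounds for stencils, the FFT, matrix multiplication and sorting, assuming that no processor does more than a constant fraction of the work. Their theorems also forbid recomputation or restrict replication, and they asked whether these restrictions can be removed.

We show that the stencil bound Ω(n^{d−1}/p^{(d−2)/(d−1)}) and the FFT bound Ω(n log n/(p log(2n/p))) hold under arbitrary recomputation. The FFT bound also tolerates input replication. For matrix multiplication we determine the effect of input replication, which settles their conjecture in a corrected form. For randomized sorting we show that their restriction on copies is necessary, and we determine the complexity without it.

## 1. Previous work and new results

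A BSP machine [V] has p processors with unbounded private memories. The *degree* of a superstep is the largest number of messages that a processor sends, or receives, in it. The communication cost H is the sum of the degrees.

In a *schedule* for a computation DAG, each message carries the value of one node. A processor may evaluate a node once it has the values of all its predecessors. **Nodes may be evaluated any number of times.** We write W for the largest number of distinct nodes evaluated by one processor. The initial placement of the inputs is free of charge.

Logarithms are binary. Throughout, ε ∈ (0,1) is fixed and n is sufficiently large. Hidden constants depend only on ε and, for stencils, on the dimension. For the FFT and sorting we assume 2 ≤ p ≤ n and write

$$k=n/p,\qquad L=\log n .$$

### 1.1 Stencils

As in [SS], stencils are represented by the *(n,d)-array*. This is the DAG on {1,…,n}^d with arcs v → v+e_i.

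**Known.** For d = 2, the bound Ω(n) is due to Papadimitriou and Ullman [PU] and Aggarwal, Chandra and Snir [ACS]. Tiskin [T] treated balanced schedules for d = 3. For W ≤ εn^d and p ≤ n^{d−1}, [SS] proved H = Ω(n^{d−1}/p^{(d−2)/(d−1)}) *without recomputation*. This matches the block wavefront algorithm [T].

For d ≥ 3 we know of no earlier tight bound that allows recomputation. Arguments that count the words received by a single processor, such as the dominator method [HK], cannot give more than order n^{d−1}/p^{(d−1)/d}, because a partition into p subcubes attains that count. For d = 3 this is n²/p^{2/3}, against the upper bound n²/p^{1/2}.

**Theorem 1.** Fix d ≥ 2. For every p, every schedule for the (n,d)-array with W ≤ εn^d satisfies

$$H=\Omega\Big(n+\frac{n^{d-1}}{p^{(d-2)/(d-1)}}\Big).$$

Moreover, if V distinct nodes are ever sent, then H·V^{d−2} = Ω(n^{(d−1)²}).

The bound in [SS] has a further term W^{(d−1)/d}. That term is false under recomputation, since the processor holding the input can evaluate a large corner subarray without communicating.

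### 1.2 The FFT

**Known.** Valiant's algorithm [V] has H = O(kL/log(2k)). Matching lower bounds *without recomputation* appear in [SS] and in Bilardi, Scquizzato and Silvestri [BSS]. With recomputation, the best bound we know is Ω(kL/log(kL)) [BSS]. As noted there, it leaves a gap when p = n/2^{o(log log n)}.

Call a DAG with n inputs and n outputs *mixing* if it has a random directed path with two properties:

- its endpoints are a uniform input and a uniform output, independent of each other;
- it contains each node with probability at most 1/n.

The FFT DAG is mixing: take the unique path between a random input and a random output. So is every DAG that realizes all cyclic shifts by node-disjoint paths: take a random path of a random shift. This includes all permutation and sorting networks, with one node per wire value.

**Theorem 2.**

**(a)** If each processor initially stores at most q inputs, then every schedule for a mixing DAG satisfies

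$$H\ \ge\ \frac{k\log(n/q)}{\log(ek)} .$$

**(b)** Consider the FFT DAG with at most cn initial copies of inputs in total, placed arbitrarily. If cW ≤ εnL, then

$$H\ \ge\ \frac{1-\sqrt\varepsilon}{6}\cdot\frac{kL}{\log(ek)} .$$

The same bound holds if instead c = 1 and no processor evaluates more than εn outputs.

For c = 1, part (b) removes the ban on recomputation from the FFT theorems of both [SS] and [BSS]. For balanced work it allows c to be a constant fraction of p.

Part (a) gives the exact leading constant. For q = k ≥ 2, Valiant's algorithm has H ≤ k⌈log p/log k⌉. Hence the optimum is (1+o(1))·kL/log k whenever k → ∞ and k = n^{o(1)}.

### 1.3 Matrix multiplication

Consider classical multiplication of n×n matrices. A message carries an input entry or a partial sum of one output entry. Here W is the largest number of scalar products that one processor contributes to the output.

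**Known.** For unreplicated inputs, [SS] proved H = Ω(W^{2/3}), and hence H = Ω(n²/p^{2/3}), when W ≤ max{n³/p, n³/11³}. They conjectured that the bound extends to p^{1/3}-fold replication, as is known under balance assumptions [ITT, SD]. Tight constants are known for one copy of the inputs with balanced work or data [ABGKR].

**Theorem 3.** Suppose that at most 2cn² copies of input entries are stored initially, in any placement, and that c²W ≤ εn³. Then

$$H\ \ge\ \frac{(1-\sqrt\varepsilon)^2}{16}\cdot\frac{n^2}{\max\{c^2,\ p^{2/3}\}} .$$

If c = 1, then also H ≥ (1−ε)²W^{2/3}/36.

Section 5 shows that the first bound is tight, and that H = 0 is possible when c²W = n³. Thus the conjecture is false under the original hypothesis on W. The bound Ω(n²/p^{2/3}) does extend to all c ≤ p^{1/3} under the hypothesis c²W ≤ εn³.

### 1.4 Sorting

There are n distinct keys, initially unreplicated. A processor learns about keys only through comparisons and messages, and it can compare only keys that it holds. A message carries at most one key and O(log n) further bits. At the end, each key must be reported with its rank by a processor holding it. Algorithms may be randomized but must always be correct. We write H̄ for the largest expected cost over all inputs.

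**Known.** Goodrich [G] sorts evenly distributed keys at cost O(kL/log(2k)). A matching lower bound is proved in [SS], following [ACS]. It assumes that each processor makes at most εnL comparisons and that *only O(1) copies of each key exist at any time*.

**Theorem 4.**

**(a)** If each processor makes at most εnL comparisons, then for every initial placement

$$\bar H=\Omega\Big(L+\frac{kL}{\log (kL)}\Big).$$

If also only O(n) copies of keys exist at any time, then H̄ = Ω(kL/log(2k)).

**(b)** Let n and p be powers of two, with the keys evenly distributed. Then the keys can be sorted with H̄ = O(L + kL/log(kL)). For k ≤ √L, the algorithm makes only L^{O(1)} comparisons per processor.

The second statement in (a) is the bound of [SS]. We reprove it for randomized algorithms so that the separation holds within one model. For example, when k = Θ(log log n), sorting costs Θ(log n) with unrestricted copying. With boundedly many copies it costs Ω(log n · log log n/log log log n).

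## 2. Rounds

By König's edge-colouring theorem, a superstep of degree h splits into h *rounds*. In each round, every processor sends at most one message and receives at most one.

We therefore view a DAG schedule as rounds 1,…,H. *Time t* is the local computation after round t, and time 0 precedes all communication. A value sent in round t was available to its sender at time t−1.

## 3. Proof of Theorem 1

We show that the first processor to evaluate a typical node v must receive many nodes close to v. It has no time to receive enough distant ones instead.

Write u ≤ v for the coordinatewise order, ‖·‖ for the maximum norm, and **1** = (1,…,1). Every non-input node is an ancestor of the output or the output itself, so it is evaluated. Define:

- T(v), the first time at which v is evaluated;
- π(v), a processor that evaluates v at that time;
- R(v), the set of nodes u ≤ v, u ≠ v, that π(v) receives in rounds 1,…,T(v).

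Put T = 0 at the input and at lattice points with a coordinate below 1. Then 0 ≤ T ≤ H, and T is nondecreasing in each coordinate.

Let δ = (1−ε)/3, m = ⌈δn/d⌉ and K = {n−m+1,…,n}^d.

**Lemma 5.** For each v ∈ K there are at least δn^d nodes x ≤ v such that every directed path from x to v meets R(v).

*Proof.* There are at least (1−δ/d)^d n^d ≥ (1−δ)n^d nodes x ≤ v. At least (1−δ−ε)n^d − 1 ≥ δn^d of them are neither the input nor evaluated by π(v).

Take a path from such an x to v. Walk back from v to the first node that π(v) has not evaluated by time T(v). Its successor on the path has been evaluated by π(v) by that time. So π(v) has received it by that time. ∎

In particular H ≥ 1. Set λ = 2dH/m. Call v *good* if

$$T(v)-T(v-\ell\mathbf 1)\le\lambda\ell\quad\text{for all integers }\ell\ge1,$$

and *bad* otherwise.

**Lemma 6.** At least half of the nodes of K are good. For good v ∈ K and real s ≥ 0,

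$$|\{u\in R(v):\|v-u\|\le s\}|\le\lambda s. \tag{1}$$

*Proof.* The first claim is the one-sided Hardy–Littlewood maximal inequality, with its usual covering proof.

On a line parallel to **1**, take the highest bad node v and a witness ℓ. Cover the ℓ points v, v−**1**, …, v−(ℓ−1)**1**. Repeat with the highest uncovered bad node. The corresponding increments of T are over non-overlapping intervals, so they sum to at most H. Each exceeds λ times the number of points covered. Hence the line has at most H/λ bad nodes.

At most dm^{d−1} such lines meet K. So K has at most dm^{d−1}H/λ = m^d/2 bad nodes.

For (1), put ℓ = ⌊s⌋. Each node u counted satisfies u ≥ v−ℓ**1**, so it can only be sent after time T(v−ℓ**1**). Thus π(v) received it in one of the rounds T(v−ℓ**1**)+1,…,T(v). There are at most λℓ such rounds. ∎

**Lemma 7.** Let κ = δ/9^{d−1}. Every v ∈ K satisfies

$$\sum_{u\in R(v)}\|v-u\|^{1-d}\ \ge\ \kappa .$$

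*Proof.* For x ≤ v, put z = v−x. Follow the point v−⌊tz⌋ as t goes from 0 to 1, making simultaneous coordinate changes one at a time. Reversed, this is a directed path γ_x from x to v. Each node u on it satisfies ‖(v−u)−tz‖ ≤ 1 for some t.

Fix u ≤ v with u ≠ v, and write w = v−u and ℓ = ‖w‖. We claim that u lies on γ_x for at most n^d(9/ℓ)^{d−1} nodes x. This is trivial for ℓ = 1.

For ℓ ≥ 2, choose i with w_i = ℓ. If u lies on γ_x, then tz_i = ℓ+b and tz_j = w_j+a_j with |b|, |a_j| ≤ 1. Hence z_i > 0 and

$$\Big|\frac{z_j}{z_i}-\frac{w_j}{\ell}\Big|=\frac{|a_j\ell-bw_j|}{\ell(\ell+b)}\le\frac2{\ell-1}\le\frac4\ell .$$

There are at most n choices of z_i. Given z_i, each other coordinate has at most 8n/ℓ+1 ≤ 9n/ℓ choices. This proves the claim.

By Lemma 5, at least δn^d of the paths γ_x meet R(v). Summing the claim over u ∈ R(v) proves the lemma. ∎

**The case d ≥ 3.** Put r = (8λ/κ)^{1/(d−2)}. For good v ∈ K, inequality (1) gives

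$$\sum_{u\in R(v),\ \|v-u\|>r}\|v-u\|^{1-d}\le\sum_{j\ge0}\lambda2^{j+1}r\,(2^jr)^{1-d}\le4\lambda r^{2-d}=\kappa/2 .$$

By Lemma 7,

$$\sum_{u\in R(v),\ \|v-u\|\le r}\|v-u\|^{1-d}\ \ge\ \kappa/2. \tag{2}$$

This sum is nonempty, so r ≥ 1. Hence λ ≥ κ/8 and H = Ω(n).

Now sum (2) over the good nodes of K. Only V distinct nodes u occur. For each u, at most d(2ℓ)^{d−1} nodes v ≥ u have ‖v−u‖ = ℓ. Therefore

$$\kappa m^d/4\ \le\ V\,d\,2^{d-1}r .$$

Since m = Θ(n) and r^{d−2} = O(H/n), we get H·V^{d−2} = Ω(n^{d(d−2)+1}) = Ω(n^{(d−1)²}). Substituting V ≤ pH gives H = Ω(n^{d−1}/p^{(d−2)/(d−1)}).

**The case d = 2.** We must show λ = Ω(1), so assume λ ≤ 1. Fix a good v ∈ K and work in the infinite quadrant of lattice points x ≤ v.

Level ℓ consists of the ℓ+1 points at ℓ₁-distance ℓ from v. Let r_ℓ of them belong to R(v), and let a_ℓ of them have a directed path to v avoiding R(v). Then a₀ = 1, and r₁+…+r_ℓ ≤ λℓ by (1).

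A nonempty set of a points on one level has at least a+1 predecessors. By induction,

$$a_\ell\ \ge\ \ell+1-(r_1+\dots+r_\ell)\ \ge\ \ell+1-\lambda\ell\ \ge\ 1 .$$

So R(v) cuts off at most Σ_{ℓ<2n} λℓ ≤ 2λn² array nodes from v. Lemma 5 gives λ ≥ δ/2. ∎

## 4. Proof of Theorem 2

We encode a random path by the rounds in which it changes processor. Counting routes by the time slots they use is the idea behind a routing lower bound of Amir et al. [AWSWKA]. We use an entropy version of that idea, applied backwards through a computation.

### The trace

For each output y, fix a processor π(y) that evaluates it. Let γ be the random path in the definition of a mixing DAG, with input X and output Y.

Start in the state (π(Y), Y). In a state (P,v), consider how P *first* obtained v.

- If P evaluated v, move to (P,u), where u precedes v on γ.
- If P received v from P′ in round t, move to (P′,v). Call this a *hop in round t*.
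- If P stored v initially, stop. Then v = X. Let Q denote this last processor.

The rounds of successive hops strictly decrease. Let Z_t indicate a hop in round t, and let Z = (Z₁,…,Z_H). We use two facts.

**(i) The pair (Y,Z) determines the message used in each hop, and hence Q.** Start at π(Y) and read the ones of Z in decreasing order of t. The current processor receives only one message in round t, and its sender is the next processor.

**(ii) Pr[Z_t = 1] ≤ 1/k.** A hop in round t requires γ to contain one of the at most p nodes sent in that round.

Write Ent for Shannon entropy. A bit with mean x has entropy at most x log(e/x), and this function increases on [0,1]. So (ii) gives Ent(Z) ≤ βH, where β = log(ek)/k. Since X is uniform and independent of Y,

$$L=\operatorname{Ent}(X\mid Y)\le\beta H+\operatorname{Ent}(X\mid Y,Z). \tag{3}$$

### Part (a)

The input X is stored initially at Q. By (i), Ent(X | Y,Z) ≤ log q. Substitute this in (3). ∎

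### Part (b)

Let processor P store q_P inputs initially, and let u_P = |π^{−1}(P)|. Then Σq_P ≤ cn and Σu_P = n. Put σ = Pr[Z ≠ 0] and δ = 1−√ε.

**Step 1: σ ≥ δ.** Let θ_P be the probability that Z = 0 and π(Y) = P. On this event P stores X, so θ_P ≤ u_P q_P/n² by independence.

On the same event P evaluates all L non-input nodes of γ. The expected number of nodes of γ that P evaluates is at most W/n, so θ_P ≤ W/(nL). Take the geometric mean of the two bounds and apply Cauchy–Schwarz:

$$1-\sigma=\sum_P\theta_P\le\sqrt{\frac W{nL}}\ \sum_P\frac{\sqrt{u_Pq_P}}n\le\sqrt{\frac{cW}{nL}}\le\sqrt\varepsilon .$$

Under the alternative hypothesis, 1−σ ≤ Σu_P q_P/n² ≤ ε ≤ √ε directly. Under either hypothesis, cW ≤ nL.

By (ii), σ ≤ H/k. Hence

$$H\ge\delta k. \tag{4}$$

**Step 2: the remaining entropy.** Fix a value of (Y,Z) with Z ≠ 0. By (i), it determines the message of the last hop.

If that message carries an input, X is determined. Otherwise X is a predecessor of a node evaluated by Q, which leaves at most 2W possibilities. In both cases Q stores X. So X has at most min{q_Q, 2W} ≤ √(2Wq_Q) possible values.

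The event {Z ≠ 0, Q = P} requires γ to contain one of the at most H nodes sent by P. It therefore has probability at most H/n, and so E[q_Q | Z ≠ 0] ≤ cH/σ. By Jensen's inequality,

$$\operatorname{Ent}(X\mid Y,Z)\le(1-\sigma)L+\frac\sigma2\log\frac{2cWH}{\sigma}.$$

Combining this with (3) and cW ≤ nL gives

$$\beta H\ \ge\ \frac\sigma2\log\frac{\sigma n}{2LH}. \tag{5}$$

**Step 3: conclusion.** There are three cases.

- If H ≤ √n, the logarithm in (5) is at least L/3 for large n. So H ≥ δL/(6β), as claimed.
- If H > √n and k ≤ n^{1/3}, then H > kL for large n.
- If k > n^{1/3}, then L/log(ek) < 3, and (4) suffices. ∎

**The hypothesis on cW is needed.** Let c ≤ p be a power of two, and give all inputs to each of c processors. Split the outputs among them by the log c address bits that the FFT processes first. Each processor evaluates its outputs and their ancestors. These are n/2^l nodes on each level l ≤ log c, and n/c nodes on each later level. Then H = 0 and cW ≤ nL+cn, which is (1+o(1))nL when c = o(L).

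## 5. Proof of Theorem 3

We use the Loomis–Whitney inequality, as in [ITT, SS]: a finite subset of ℤ³ whose three planar projections have sizes α, β, γ has at most √(αβγ) points.

Write C = AB. Fix one final copy of each entry of C and trace its summation backwards. This credits each of the n³ products to exactly one processor. Let P be credited with w_P ≤ W products, and let it store s_P input entries initially.

Suppose P ever holds α entries of A and β entries of B. Then

$$\sqrt{\alpha\beta}\le x_P:=(s_P+H)/2 .$$

The entries of C to which P contributes are of two kinds.

- **All n products are credited to P.** Such an entry needs a whole row of A and a whole column of B. There are at most (α/n)(β/n) of them, accounting for at most x_P²/n products.
- **Only some products are credited to P.** Then P sends or receives a partial sum of the entry. There are at most 2H such entries. By Loomis–Whitney they account for at most x_P√(2H) products.

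Consequently

$$w_P\le\min\{W,\ x_P^2/n\}+x_P\sqrt{2H}. \tag{6}$$

Bounding a minimum by a geometric mean gives

$$\min\Big\{W,\frac{x_P^2}n\Big\}\le\min\Big\{W,\frac{s_P^2}{4n}\Big\}+\frac{2s_PH+H^2}{4n}\le\frac{s_P}2\sqrt{\frac Wn}+\frac{2s_PH+H^2}{4n}.$$

Sum (6) over P, use Σs_P ≤ 2cn², and divide by n³. With h = H/n², this yields

$$1\le\sqrt\varepsilon+ch+ph^2/4+c\sqrt{2h}+ph^{3/2}/\sqrt2 .$$

Let t = max{c, p^{1/3}}·√h. If t ≤ 1, the last four terms total at most (1+1/4+√2+1/√2)t ≤ 4t. So in all cases t ≥ (1−√ε)/4, which is the first bound.

Now let c = 1 and choose P with w_P = W. If P stores an entry and never sends it, all n products involving that entry are credited to P. Each input matrix has at most W/n such entries. Hence s_P ≤ 2W/n+H and x_P ≤ W/n+H. With w = W/n³ ≤ ε, inequality (6) gives

$$w\le(w+h)^2+(w+h)\sqrt{2h}.$$

Write h = τ²w^{2/3}. If τ ≤ 1, then

$$w(1-w)\le2wh+h^2+\sqrt2\,w\sqrt h+\sqrt2\,h^{3/2}\le6w\tau .$$

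So τ ≥ (1−ε)/6, which is the second bound. ∎

**Tightness.** Let n, p and c be powers of two with c² ≤ p ≤ n². For c ≤ p^{1/3}, the standard 3D algorithm has H = O(n²/p^{2/3}) [ITT].

For c ≥ p^{1/3}, split C into c×c square blocks. Split the summation range of each block equally among p/c² processors. Each input entry is needed by c processors, and we store it at all of them. The only communication is the addition of partial blocks, which is one exchange of degree at most n²/c². Here W = n³/p.

Using only c² processors gives W = n³/c² and H = 0. With c = 64 and p ≥ 64³, this satisfies W ≤ n³/11³ and c ≤ p^{1/3}. It therefore refutes the conjecture of [SS] under its original work hypothesis.

## 6. Proof of Theorem 4

### 6.1 Lower bounds

The counting arguments follow [ACS, SS]. Both claimed bounds are O(n), so we may assume H̄ ≤ (1−ε)n/12. Let P₀ hold the largest number q ≥ k of keys initially.

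**Step 1: q ≤ 4H̄.** Take a uniformly random input order. Consider the ranks i such that the key of rank i starts at P₀ and the key of rank i+1 does not. Their expected number is q(n−q)/n.

Keys of consecutive ranks must be compared directly. So for each such i, P₀ sends the first key or receives the second. Thus 2H̄ ≥ q(n−q)/n, and min{q, n−q} ≤ 4H̄.

By Markov's inequality and averaging, we can fix the random choices so that at least n!/2 input orders have cost at most 2H̄. Different orders give different runs.

Suppose n−q ≤ 4H̄. In each of these runs, at most 6H̄ keys ever appear outside P₀. The run is determined by the outcomes of the comparisons of P₀ and by the ranks of those keys, listed in order of appearance. So

$$n!/2\le2^{\varepsilon nL}\,n^{6\bar H}\le2^{(1+\varepsilon)nL/2},$$

which is false for large n. Hence k ≤ q ≤ 4H̄.

**Step 2: the bound kL/log(kL).** In these runs each processor sees at most M = ⌊6H̄⌋ keys. A run is determined by listing, for each processor, the relative ranks of the keys it sees in order of appearance. Thus n!/2 ≤ M^{Mp}. This gives M log M ≥ kL/2, and so H̄ = Ω(kL/log(kL)).

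**Step 3: the bound L.** This is the standard argument on the spread of information (cf. [G]). Take two inputs that differ in a single key, which is the smallest in one and the largest in the other. Every rank changes. Fix the random choices afresh so that the two runs have total cost at most 2H̄.

Call a processor *affected* once its local histories in the two runs differ. Initially one processor is affected. Another becomes affected only when an affected processor sends it a message in one of the runs. A superstep with degrees h and h′ in the two runs therefore multiplies the number affected by at most 1+h+h′ ≤ 2^{h+h′}.

Every processor that reports a rank in the first run is affected, and it reports at most 6H̄ keys. Hence n ≤ 6H̄·4^{H̄}, and H̄ = Ω(L).

**Step 4: bounded copies.** Suppose at most ρn copies exist at any time, with ρ constant. Return to the runs of Step 1. After each superstep, reveal the order of the keys stored at each processor. This determines the next superstep.

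Initially there are at most q^n possibilities. After a superstep of degree h, a processor that now stores s_P keys has at most (s_P+1)^h possibilities for placing its new keys. By the AM–GM inequality, the product over all processors is at most (ρk+1)^{ph}. Therefore

$$n!/2\le q^n(\rho k+1)^{2p\bar H}.$$

If H̄ ≤ √n, then q ≤ 4√n, and this gives H̄ = Ω(kL/log(2k)). If H̄ > √n and k ≤ n^{1/3}, then H̄ > kL. If k > n^{1/3}, the bound H̄ ≥ k/4 suffices. ∎

### 6.2 The algorithm

For k > √L we have log(kL) = Θ(log k), so Goodrich's algorithm suffices. For k < log L, first gather the keys on fewer processors, at cost O(log L), so that each holds between log L and 2 log L keys. It remains to achieve expected cost O(kL/log L) when

$$\log L\le k\le\sqrt L .$$

The algorithm is a multilevel sample sort [RV, GV] with a random first hop [VB]. Each processor keeps about √L splitters, which may be many more than k. The keys stream past these splitters in a pipeline.

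We use two standard tools.

- **Network sorting.** N processors holding at most s keys each can sort them at cost O(s log N). Run the AKS network [AKS], replacing each comparator by a merge-and-split of two blocks.
- **Chernoff bounds.** Let S be a sum of independent [0,1]-valued variables. Then Pr[S ≥ t] ≤ 2^{−t} for t ≥ 6E[S], and Pr[S ≤ E[S]/2] ≤ e^{−E[S]/8}.

**Layout.** Put μ = ⌊(log L)/2⌋. Let D and g be the least powers of two with D ≥ L/μ and g ≥ L². Then kD ≥ 2L, and our target cost is O(kD).

Divide the processors into R = p/(gD) *lanes*. Lane a consists of D *groups* (a,1),…,(a,D), each of g processors. Let B = n/R = kgD.

Write lane numbers with D digits a₁…a_D, most significant first. Choose the radices m_j to be powers of two with 1 ≤ m_j ≤ 2^μ ≤ √L and product R. This is possible because μD ≥ L.

**Step 1: choose splitters.** Each processor samples one of its keys uniformly. Sort the p samples by network sorting. Those of ranks gD, 2gD, …, (R−1)gD are the *splitters*. They divide the keys into R *buckets*, numbered like the lanes, each containing gD samples. The cost is O(L).

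**Step 2: copy the splitters.** For each j and each prefix α = a₁…a_{j−1}, there are m_j−1 splitters that determine digit j among the buckets with prefix α. Give them to every processor in every group (a,j) whose lane number has prefix α.

Each splitter and each processor belongs to exactly one pair (j,α). So send the splitters of each pair to one of its processors, and broadcast them by pipelining down a binary tree. The cost is O(√L+L).

**Step 3: form waves.** Send a copy of each key to an independent, uniformly random processor among those in the groups (a,1). Each such processor splits the keys it receives into D packets of at most 6k keys. It assigns the packets to *waves* 1,…,D by an independent uniform permutation. If no processor receives more than 6kD keys, the cost is O(kD).

**Step 4: run the pipeline.** There are 2D−1 phases. In phase t, group (a,j) handles wave t−j+1, if that wave exists, as follows.

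1. Each processor uses its splitters to find digit j of the bucket of each of its keys in this wave.
2. For each digit value b, the group numbers the keys with that value consecutively. This is one prefix sum over vectors of m_j counters. A vector has O(√L log L) bits and fits in one message. The cost is O(log g) = O(k).
3. Let a′ be a with digit j replaced by b. Divide group (a′,j+1) into m_j equal parts. The keys with digit b are dealt round-robin to the g/m_j processors of part a_j.

Group D+1 means group 1, where these arrivals are set aside. Each part receives from only one group. If no processor receives more than 72k keys in a phase, each phase costs O(k), and the step costs O(kD). Afterwards lane a holds exactly bucket a.

**Step 5: finish.** Each processor of group (a,1) holds at most 72kD keys. It deals them evenly to the D processors in its own position in the D groups of the lane, at cost O(kD).

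Each lane then uses network sorting, at cost O(k log L). A global prefix sum gives all ranks at cost O(L). If desired, one more exchange of degree O(k) leaves k consecutive keys at each processor.

**Overflow.** A processor that receives more than the limit in Step 3 or Step 4 discards the excess and raises a flag. The flags are combined at cost O(L). If one is raised, the original keys are sorted by network sorting.

The algorithm is therefore always correct. Every run costs O(n) and makes L^{O(1)} comparisons per processor. A run without overflow costs O(kD). It remains to show that overflow is rare.

*Bucket sizes.* The number of samples among any 2B consecutive keys is a sum of independent indicators with mean 2gD. It is at most gD with probability at most e^{−gD/4}. If this happens for none of the at most n such intervals, every bucket has at most 2B keys. Condition on such splitters.

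*Loads in Step 3.* Each load has mean kD. It exceeds 6kD with probability at most 2^{−6kD} ≤ n^{−12}.

*Total traffic in Step 4.* Let S(a,j,b) be the set of keys whose route leaves group (a,j) with digit b. A key belongs to this set exactly when its bucket number begins with a₁…a_{j−1}b and its random lane from Step 3 ends with a_j…a_D.

So |S(a,j,b)| is a sum of independent indicators, with mean at most

$$2B\,\frac{m_{j+1}\cdots m_D}{m_j\cdots m_D}=\frac{2B}{m_j}.$$

It exceeds 12B/m_j with probability at most 2^{−12B/m_j}.

*Traffic per wave.* Condition on a placement and packets that satisfy the preceding bounds. The number of keys of S(a,j,b) in a given wave is a sum of independent variables in [0,6k], one for each receiving processor of Step 3. Its mean is |S(a,j,b)|/D ≤ 12gk/m_j.

It therefore exceeds 72gk/m_j with probability at most 2^{−12g/m_j}. Otherwise, each of the g/m_j receivers gets at most 72k keys, as required.

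There are O(n+RD²√L) = O(n) bad events in all, and each has probability at most n^{−12} for large n. Overflow thus has probability O(n^{−11}). The expected cost is O(kD) = O(kL/log L). ∎

## 7. Scope

Like the results they strengthen, Theorems 1 and 2 concern evaluation of the stated DAGs, and Theorem 3 concerns classical matrix multiplication. They do not cover other algebraic algorithms for the same problems. The algorithm of Section 6.2 is randomized. We do not know whether its bound can be achieved deterministically in the worst case.
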